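# Bose–Einstein condensates with localized spin-orbit coupling: complexes of any number of solitons and their stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-orbit (SO) coupled condensate with a localized coupling κ(x) and Zeeman splitting Ω is known from computations to carry nearly scalar complexes of a few solitons. We prove that complexes of any number n of solitons exist near every nondegenerate extremum of κ², in each Zeeman state, once the number of atoms is large. We find their positions, their population imbalance and all their 6n slow eigenfrequencies. The stability criterion is sharp and independent of n. For a Gaussian defect of any width, the complexes in the upper Zeeman state are linearly stable if max κ² < Ω/2 and unstable if max κ² > Ω/2. At a minimum of κ², in particular at a simple zero of κ, the complexes in the lower state are stable at every coupling strength and every nonzero splitting.

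## I. Introduction

SO-coupled Bose–Einstein condensates [1] combine a synthetic gauge field with a nonlinearity, and with attractive interactions they support bright solitons [2]. A position-dependent coupling alone can be gauged away, which leaves the integrable Manakov system [3–6]. A Zeeman field prevents this, and new localized states appear.

Kartashov, Konotop and Zezyulin [4] studied a coupling confined to a finite region, an SO defect. Their first main result was a class of multihump solitons that have no linear limit, keep almost all atoms in one spin state, and can be stable. They computed such complexes with up to four humps, showed stable examples with up to three, and argued that any number is possible. Later work on inhomogeneous coupling [5,6] treats integrable limits, moving solitons and scattering, with stability at nonzero splitting decided numerically. To our knowledge, neither an existence proof nor an analytical stability criterion has been given for these complexes. We give both, for every number of humps, in the limit of many atoms.

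Several ingredients come from earlier work. Excited states of a trapped scalar condensate were described as trains of repelling solitons in Ref. [7], and their stability was examined in Ref. [8]. Soliton trains in external potentials are modeled formally by a perturbed Toda chain [9,10]. Scalar clusters have been constructed rigorously by Lyapunov–Schmidt reduction [11,12]. The coupling between the spin and the position of a single soliton, which sets our threshold, was described variationally for uniform κ in Ref. [13]. Rigorous spectral results for multipulses are available when each pulse is pinned separately by a periodic medium [14]. Here the humps are held in place partly by each other, and their position, phase and spin modes all become soft together.

Section II states the model and the results. The complexes are constructed in Sec. III and their spectrum is found in Sec. IV. Two auxiliary arguments are placed in the Appendixes.

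## II. The model

As in Ref. [4], the spinor Ψ = (Ψ₁,Ψ₂)ᵀ obeys

$$
i\Psi_t=\tfrac12\left(-i\partial_x-\kappa(x)\sigma_1\right)^2\Psi+\tfrac{\Omega}{2}\sigma_3\Psi-(\Psi^\dagger\Psi)\Psi ,\qquad \Omega\neq0. \tag{1}
$$

The humps will lie in the first component. Since Ψ → σ₁Ψ reverses the sign of Ω, the case Ω > 0 describes the upper Zeeman state and Ω < 0 the lower one. For a stationary mode Ψ = e^{−iμt}ψ(x) we write N₁,₂ = ∫|ψ₁,₂|²dx and N = N₁ + N₂.

The absence of a linear limit in the upper state has a short proof. Let Ω > 0 and μ ≤ −Ω/2, and put E = ∫|(−i∂ₓ − κσ₁)ψ|²dx. The Gagliardo–Nirenberg inequality applied to |ψ| gives ∫|ψ|⁴dx ≤ (N³E/3)^{1/2}. Hence

$$
\mu N=\tfrac12E+\tfrac\Omega2(N_1-N_2)-\int|\psi|^4dx\ \ge\ \tfrac\Omega2(N_1-N_2)-\tfrac16N^3,
$$

so that N³ ≥ 6ΩN₁. A mode with most of its atoms in the upper state therefore has N ≥ √(3Ω), whatever the defect.

From now on κ and its first three derivatives are bounded and continuous, and x = 0 is a nondegenerate critical point of κ². We set

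$$
\kappa_0=\kappa(0),\qquad h=-\frac{\pi^2}{6}\,\Omega\,(\kappa^2)''(0)\neq0,\qquad \Gamma=1-\frac{2\kappa_0^2}{\Omega}. \tag{2}
$$

We keep κ, Ω and n fixed, write μ = (Ω − η²)/2, and take η large. Let ε = 1/η and Λ = ln η. The symbol 𝒪(εᵏ) denotes a quantity bounded by CεᵏΛ^C, where C depends only on κ, Ω and n.

The hump positions are governed by a Toda chain in a harmonic well,

$$
V(\xi)=\frac12\sum_{j=1}^n\xi_j^2+g\sum_{j=1}^{n-1}e^{-d_j},\qquad d_j=\xi_{j+1}-\xi_j,\qquad g=\frac{8\eta^6}{|h|}. \tag{3}
$$

Its Hessian is I + T, where vᵀTv = Σρⱼ(vⱼ₊₁ − vⱼ)² and ρⱼ = g e^{−dⱼ}. Define D by De^D = g, so that D ∼ 6 ln η. Appendix A proves the following.

**Lemma 1.** *V has a unique critical point ξ⁰, and ξ⁰ⱼ = [j − (n+1)/2]D + O(1). At this point T has simple eigenvalues 0 = λ₀ < … < λₙ₋₁, and*

$$
d_j=D-\ln\frac{j(n-j)}2+O(D^{-1}),\qquad \lambda_k=\frac{k(k+1)}2D+O(1). \tag{4}
$$

*For every real Γ there are c, r > 0 such that, for large D and all k, l,*

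$$
|1+\lambda_k-\Gamma\lambda_l|\ge cD^{-r}. \tag{5}
$$

Our first result is the existence of the complexes.

**Theorem 1.** *For every n ≥ 1 and all sufficiently large η, Eq. (1) has a localized stationary mode*

$$
\psi(x)=\sum_{j=1}^n\frac{s_j\,\eta}{\cosh[\eta(x-x_j)]}\begin{pmatrix}1\\ i\kappa_0(x-x_j)\end{pmatrix}+\mathcal O(\epsilon), \tag{6}
$$

*uniformly in x. Here ηxⱼ = ξ⁰ⱼ + 𝒪(ε) and sⱼ = (−sgn h)^{j−1}. Moreover,*

$$
N=2n\eta+\mathcal O(\epsilon^2),\qquad \frac{N_2}{N}=\frac{\pi^2\kappa_0^2}{12\eta^2}+\mathcal O(\epsilon^3). \tag{7}
$$

Our second result concerns perturbations proportional to e^{−iνt}. As in Ref. [4], a mode is called linearly stable if the spectrum of frequencies ν is real.

**Theorem 2.** *Let Γ ≠ 0 and let η be sufficiently large. The spectrum of the mode (6) contains a double zero and the 3n − 1 pairs ±ν given by*

$$
\begin{aligned}
\nu&=\eta^{-1}\sqrt{h(1+\lambda_k)/(2\Gamma)}+\mathcal O(\epsilon^2), && k=0,\dots,n-1 &&\text{(positions)},\\
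\nu&=\eta^{-1}\sqrt{h\lambda_k/2}+\mathcal O(\epsilon^2), && k=1,\dots,n-1 &&\text{(phases)},\\
\nu&=|\Omega|\sqrt{\Gamma}+\mathcal O(\epsilon), && n\text{ times} &&\text{(spins)}.
\end{aligned} \tag{8}
$$

*The rest of the spectrum is real. The mode is linearly stable if and only if*

$$
h>0\quad\text{and}\quad\Gamma>0. \tag{9}
$$

For the Gaussian defect κ = κ₀ exp[−x²/(2w²)] one has h = π²Ωκ₀²/(3w²). Its upper-state complexes have alternating signs. They are stable for κ₀² < Ω/2 and unstable for κ₀² > Ω/2, whatever n and w are. At a minimum of κ², the lower state has h > 0 and Γ ≥ 1, so its complexes are always stable. This covers odd defects with κ′(0) ≠ 0.

## III. The stationary problem

### A. Reduction to the hump parameters

Let y = ηx, τ = η²t/2 and φ(y) = ∫₀^{εy}κ dx. Put **e**(φ) = (cos φ, sin φ)ᵀ and **e**⊥(φ) = (−sin φ, cos φ)ᵀ. The substitution

$$
\Psi_1=\eta e^{-i\mu t}\,\mathbf e(\varphi)^T\mathbf u,\qquad \Psi_2=-i\eta e^{-i\mu t}\,\mathbf e_\perp(\varphi)^T\mathbf u \tag{10}
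$$

removes the gauge field and gives

$$
i\mathbf u_\tau=F(\mathbf u)\equiv-\mathbf u''+\mathbf u-2|\mathbf u|^2\mathbf u+W\mathbf u,\qquad W=-2\Omega\epsilon^2\,\mathbf e_\perp(\varphi)\mathbf e_\perp(\varphi)^T. \tag{11}
$$

With respect to ⟨**u**,**v**⟩ = Re∫**u**†**v** dy, the map F is the gradient of the action

$$
S(\mathbf u)=\frac12\int\left(|\mathbf u'|^2+|\mathbf u|^2-|\mathbf u|^4+\mathbf u^\dagger W\mathbf u\right)dy .
$$

Let q = sech y, ℓ₊ = −∂² + 1 − 6q² and ℓ₋ = −∂² + 1 − 2q². We shall use

$$
\ell_+q'=0,\qquad \ell_-q=0,\qquad \ell_+(yq)'=-2q,\qquad \ell_-(yq)=-2q'. \tag{12}
$$

Write qⱼ = q(y − ξⱼ). Let φⱼ = ½∫qⱼ²φ dy be the mean angle seen by hump j, and put **e**ⱼ = **e**(φⱼ) and **e**ⱼ⊥ = **e**⊥(φⱼ). The approximate solution is

$$
\mathbf U=\sum_{j=1}^n q_j\mathbf z_j,\qquad 
\mathbf z_j=s_je^{i\theta_j}\left[\sqrt{1-\alpha_j^2-\beta_j^2}\;\mathbf e_j+(\alpha_j+i\beta_j)\,\mathbf e_j^\perp\right]. \tag{13}
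$$

It depends on 4n real parameters p = (ξ,θ,α,β). We put α = ε²α̂ and β = ε²β̂ and work in the box where |ξⱼ − ξ⁰ⱼ|, |θⱼ|, |α̂ⱼ| and |β̂ⱼ| are at most 1. In this box e^{−dⱼ} = 𝒪(ε⁶).

In this section, an 𝒪 bound also applies to the derivatives in (ξ,θ,α̂,β̂) of every fixed order. For the explicit expressions below this is automatic, because p enters only through qⱼ and **z**ⱼ, and |q⁽ᵐ⁾| ≤ Cₘq. Powers of y are always multiplied by some qⱼ, so they cost only powers of Λ. Residuals are measured in L² and corrections in H².

Let Y be the real span of the vectors ∂ₚ**U**, and let Π be the orthogonal projector onto Y^⊥. Appendix B proves the following.

**Lemma 2.** *For large η, the operator ΠS″(**U**)Π maps Y^⊥ ∩ H² bijectively onto Y^⊥. Its inverse is bounded uniformly in η and p.*

Each qⱼ**z**ⱼ solves the stationary equation with W = 0. Therefore **R** = F(**U**) = W**U** + 𝒪(ε⁶). Since φ − φⱼ = εκ₀(y − ξⱼ) + 𝒪(ε²) on hump j,

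$$
\mathbf R=\epsilon^3\mathbf R_0+\mathcal O(\epsilon^4),\qquad 
\mathbf R_0=2\Omega\kappa_0\sum_js_je^{i\theta_j}(y-\xi_j)q_j\binom01 . \tag{14}
$$

We solve ΠF(**U** + **v**) = 0 for **v** ∈ Y^⊥. Put 𝒜 = ΠS″(**U**)Π + 1 − Π. The equation reads

$$
\mathbf v=-\mathcal A^{-1}\Pi\,[\mathbf R+\mathcal N(\mathbf v)],
$$

where 𝒩 collects the quadratic and cubic terms. By Lemma 2 this is a contraction on a small ball, and its fixed point has size 𝒪(ε³). The p-derivatives of 𝒜⁻¹ and Π are bounded, so differentiating the equation gives the same bound for the derivatives of **v**.

To find the leading term, we use the function

$$
f(y)=q(y)\int_0^y\cosh^2\!s\,\left[\ln(2\cosh s)-s\tanh s\right]ds .
$$

It is odd and solves ℓ₋f = yq. Together with its derivatives it is O((1 + y²)e^{−|y|}). Set

$$
\mathbf v_0=-2\Omega\kappa_0\sum_js_je^{i\theta_j}f(y-\xi_j)\binom01 .
$$

Up to 𝒪(ε), **U** has only a first component, and so S″(**U**)**v**₀ = −**R**₀ + 𝒪(ε). Since f is odd, also (1 − Π)**v**₀ = 𝒪(ε). Consequently

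$$
\mathbf v=\epsilon^3\mathbf v_0+\mathcal O(\epsilon^4). \tag{15}
$$

Define the reduced action Sᵣ(p) = S(**U** + **v**). By construction F(**U** + **v**) = Σₐcₐ∂ₐ**U** for some real numbers cₐ, where ∂ₐ denotes a derivative in the unscaled parameters p. Thus

$$
\partial_bS_r=\sum_ac_a\langle\partial_a\mathbf U,\partial_b\mathbf U+\partial_b\mathbf v\rangle .
$$

By Eq. (15), ∂_b**v** = 𝒪(ε²). The matrix in this relation is therefore a small perturbation of a nondegenerate Gram matrix. Hence a critical point of Sᵣ has c = 0 and gives an exact solution.

### B. The reduced action and the complexes

Below, "const" means independent of p. Taylor expansion and the equation for **v** give

$$
S_r=S(\mathbf U)+\tfrac12\langle\mathbf R,\mathbf v\rangle+\mathcal O(\epsilon^9).
$$

We have ⟨**R**₀,**v**₀⟩ = −4nΩ²κ₀²∫yqf dy + 𝒪(ε⁶). The second term is therefore const + 𝒪(ε⁷), and it remains to compute S(**U**).

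Consider first the part without W. The identities −q″ + q = 2q³ and ∫qⱼ³qⱼ₊₁dy = 4e^{−dⱼ} + O(dⱼe^{−3dⱼ}) show that it equals

$$
\frac{2n}3-8\sum_je^{-d_j}\,\mathrm{Re}\,\mathbf z_j^\dagger\mathbf z_{j+1}+\mathcal O(\epsilon^{12})
=\frac{2n}{3}+h\epsilon^6g\sum_je^{-d_j}\cos(\theta_{j+1}-\theta_j)+\mathcal O(\epsilon^7). \tag{16}
$$

Here we used sⱼsⱼ₊₁ = −sgn h.

The part with W is −Ωε²∫|**e**⊥(φ)ᵀ**U**|²dy. Products of different humps contribute 𝒪(ε⁸). With δⱼ = φ(y) − φⱼ, on hump j we have

$$
|\mathbf e_\perp(\varphi)^T\mathbf z_j|^2=\delta_j^2-\tfrac13\delta_j^4-2\alpha_j\delta_j+\alpha_j^2+\beta_j^2+\mathcal O(\epsilon^5).
$$

By the definition of φⱼ, ∫qⱼ²δⱼdy = 0. Put s = y − ξⱼ, κ₁ = κ′(0) and κ₂ = κ″(0). Since ∫q²dy = 2 and ∫y²q²dy = π²/6,

$$
\delta_j=\epsilon\left(\kappa_0+\epsilon\kappa_1\xi_j+\tfrac12\epsilon^2\kappa_2\xi_j^2\right)s+\tfrac12\epsilon^2(\kappa_1+\epsilon\kappa_2\xi_j)\left(s^2-\tfrac{\pi^2}{12}\right)+\tfrac16\epsilon^3\kappa_2s^3+\mathcal O(\epsilon^4).
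$$

Now κ₀κ₁ = 0 and κ₁² + κ₀κ₂ = ½(κ²)″(0). Using also parity in s, we obtain

$$
\int q_j^2\delta_j^2\,dy=\text{const}+\frac{\pi^2}{12}(\kappa^2)''(0)\,\epsilon^4\xi_j^2+\mathcal O(\epsilon^5),\qquad 
\int q_j^2\delta_j^4\,dy=\text{const}+\mathcal O(\epsilon^5).
$$

Collecting the terms gives

$$
\frac{S_r-\text{const}}{\epsilon^6}=h\Big[\frac12\sum_j\xi_j^2+g\sum_je^{-d_j}\cos(\theta_{j+1}-\theta_j)\Big]-2\Omega\sum_j(\hat\alpha_j^2+\hat\beta_j^2)+\mathcal O(\epsilon). \tag{17}
$$

Complex conjugation acts as (θ,β) → (−θ,−β) and preserves Sᵣ. It therefore suffices to find a critical point on the set θ = β = 0, where **U** and **v** are real.

On this set the right side of Eq. (17) is hV(ξ) − 2Ω|α̂|² + 𝒪(ε). At (ξ⁰,0) its gradient is 𝒪(ε). Its Hessian has a bounded inverse because I + T ≥ I, and its third derivatives are 𝒪(1). The contraction principle gives a critical point within 𝒪(ε) of (ξ⁰,0), and hence a real solution **u**\* = **U** + **v**.

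For this solution,

$$
\mathbf e(\varphi)^T\mathbf u_*=\sum_j s_jq_j+\mathcal O(\epsilon^2),\qquad 
\mathbf e_\perp(\varphi)^T\mathbf u_*=-\epsilon\kappa_0\sum_js_j(y-\xi_j)q_j+\mathcal O(\epsilon^2),
$$

both uniformly and in L², and ‖**u**\*‖² = 2n + 𝒪(ε³). Substitution into Eq. (10) gives Eqs. (6) and (7). This proves Theorem 1. ∎

Equation (17) also identifies the binding mechanism. In Ref. [4] the complexes were attributed to a suppression of the repulsion between out-of-phase humps. In the present limit the repulsion (16) is, to leading order, that of the scalar equation. The defect instead creates a common potential for the humps, equal to −π²Ωκ²(x)/(12η²) per atom. It is the Zeeman energy of the small fraction of atoms moved into the other state.

## IV. The stability problem

Linearize Eq. (11) at **u**\*. Write the real and imaginary parts of the perturbation as **a**e^{−iωτ} and −i**b**e^{−iωτ}, so that ν = η²ω/2. For Z = (**a**,**b**) this gives

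$$
\mathcal LZ=\omega\Sigma Z,\qquad \mathcal L=S''(\mathbf u_*)=\mathrm{diag}(L_+,L_-),\qquad \Sigma(\mathbf a,\mathbf b)=(\mathbf b,\mathbf a), \tag{18}
$$

where L₋ = −∂² + 1 − 2|**u**\*|² + W and L₊ = L₋ − 4**u**\***u**\*ᵀ. We identify a spinor with the pair of its real and imaginary parts, and extend ⟨·,·⟩ to complex pairs as a Hermitian product, linear in the second argument.

Without the decaying terms that contain **u**\*, the operator Σℒ is self-adjoint. Its nonreal spectrum therefore consists of eigenvalues. We fix a small c₀ > 0, independent of η, and treat |ω| ≥ c₀ and |ω| ≤ c₀ separately.

### A. Large frequencies

Let Z be an eigenvector with ‖Z‖ = 1 and |ω| ≥ c₀. For every X ∈ H² we have ω⟨ΣX,Z⟩ = ⟨ℒX,Z⟩.

First take for X the vectors (qⱼ′**e**ⱼ,0), (0,qⱼ**e**ⱼ), (qⱼ**e**ⱼ⊥,0) and (0,qⱼ**e**ⱼ⊥). By Eq. (12), ℒX = o(1) for each of them as η → ∞. Hence

$$
\langle q_j'\mathbf e_j,\mathbf b\rangle,\quad\langle q_j\mathbf e_j,\mathbf a\rangle,\quad\langle q_j\mathbf e_j^\perp,\mathbf b\rangle,\quad\langle q_j\mathbf e_j^\perp,\mathbf a\rangle=o(1). \tag{19}
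$$

Next take X = (0,(y − ξⱼ)qⱼ**e**ⱼ) and X = ([(y − ξⱼ)qⱼ]′**e**ⱼ,0). Equations (12) and (19) then give

$$
\langle(y-\xi_j)q_j\mathbf e_j,\mathbf a\rangle,\quad\langle[(y-\xi_j)q_j]'\mathbf e_j,\mathbf b\rangle=o(1). \tag{20}
$$

As shown in Appendix B, Eqs. (19) and (20) imply ⟨Z,ℒZ⟩ > 0 for large η. This number equals ω⟨Z,ΣZ⟩, and ⟨Z,ΣZ⟩ is real. Thus ω is real.

### B. The exact matrix problem for small frequencies

We reduce Eq. (18) to a finite matrix, in the spirit of the Krein matrix and the signature counts of Ref. [15].

Let Zₐ = ∂ₐ(**U** + **v**) at the critical point. Differentiating F(**U** + **v**) = Σc_b∂_b**U** at c = 0 shows that ℒZₐ ∈ Y. Also ⟨Zₐ,ℒZ_b⟩ = ∂ₐ∂_bSᵣ ≡ H_{ab}.

Every Z can be written uniquely as ΣₐζₐZₐ + Z⊥ with Z⊥ ∈ Y^⊥. By Lemma 2, the operator G(ω) = [Π(ℒ − ωΣ)Π]⁻¹Π is analytic and uniformly bounded for |ω| ≤ c₀, if c₀ is small. Projecting Eq. (18) onto Y^⊥ gives Z⊥ = ωG(ω)Σ(ΣₐζₐZₐ). Testing Eq. (18) against the Zₐ then shows that it is equivalent to M(ω)ζ = 0, where

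$$
M(\omega)=H-\omega B-\omega^2Q(\omega),\qquad B_{ab}=\langle Z_a,\Sigma Z_b\rangle,\qquad Q_{ab}=\langle\Sigma Z_a,G(\omega)\Sigma Z_b\rangle. \tag{21}
$$

This 4n × 4n matrix is analytic in ω, and it is real symmetric for real ω. Multiplicities in Theorem 2 are those of the zeros of det M.

We now evaluate its n × n blocks. By Eq. (17),

$$
\begin{gathered}
H_{\xi\xi}=h\epsilon^6(I+T)+\mathcal O(\epsilon^7),\qquad H_{\theta\theta}=-h\epsilon^6T+\mathcal O(\epsilon^7),\\
H_{\alpha\alpha},\,H_{\beta\beta}=-4\Omega\epsilon^2I+\mathcal O(\epsilon^3),\qquad H_{\xi\alpha},\,H_{\theta\beta}=\mathcal O(\epsilon^5).
\end{gathered} \tag{22}
$$

The blocks of H that connect (ξ,α) with (θ,β) vanish by the conjugation symmetry.

By Eqs. (13) and (15), with errors 𝒪(ε²),

$$
\begin{aligned}
Z_{\xi_j}&=s_j(-q_j'\mathbf e_j+\epsilon\kappa_0q_j\mathbf e_j^\perp,\,0), & Z_{\theta_j}&=s_j(0,\,q_j\mathbf e_j),\\
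Z_{\alpha_j}&=s_j(q_j\mathbf e_j^\perp,\,0), & Z_{\beta_j}&=s_j(0,\,q_j\mathbf e_j^\perp).
\end{aligned}
$$

The zero entries here are exact, so B connects only (ξ,α) with (θ,β). Its blocks are

$$
B_{\alpha\beta}=2I+\mathcal O(\epsilon^2),\quad B_{\xi\beta}=2\epsilon\kappa_0I+\mathcal O(\epsilon^2),\quad B_{\alpha\theta}=\mathcal O(\epsilon^2),\quad B_{\xi\theta}=\mathcal O(\epsilon^4). \tag{23}
$$

The last bound needs a separate check, since B_{ξᵢθⱼ} = ⟨∂_{ξᵢ}(**U** + **v**), −i∂_{θⱼ}(**U** + **v**)⟩. The term containing only **U** is ½∂_{ξⱼ}‖qⱼ**z**ⱼ‖² = 0 for i = j, and it is 𝒪(ε⁶) for i ≠ j. The terms containing **v** are 𝒪(ε⁴) by Eq. (15). Indeed, **v**₀ has only a second component, while the second components of ∂_ξ**U** and ∂_θ**U** are 𝒪(ε).

Finally, Eq. (12) and Lemma 2 give, with errors 𝒪(ε),

$$
G(0)\Sigma Z_{\xi_j}=\tfrac12s_j\big(0,\,(y-\xi_j)q_j\mathbf e_j\big),\qquad 
G(0)\Sigma Z_{\theta_j}=-\tfrac12s_j\big([(y-\xi_j)q_j]'\mathbf e_j,\,0\big).
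$$

The vectors ΣZ_α and ΣZ_β lie in Y up to 𝒪(ε²). Since ∫yqq′dy = −1 and ∫q(yq)′dy = 1, we get, in the order (ξ,θ,α,β),

$$
Q(\omega)=\mathrm{diag}\left(\tfrac12,-\tfrac12,0,0\right)\otimes I+\mathcal O(\epsilon)+O(|\omega|). \tag{24}
$$

### C. Location of the zeros

*The total number.* On the circle |ω| = c₀, multiply the ξ and θ rows and columns of M by ω⁻¹, and the α and β rows and columns by ω^{−1/2}. By Eqs. (22)–(24) the result is

$$
\mathrm{diag}\left(-\tfrac12,\tfrac12,-2\sigma_1\right)\otimes I+O(c_0^{1/2})+o(1).
$$

For small c₀ and large η, the function ω^{−6n}det M is thus close to a nonzero constant on the circle. By the argument principle, det M has exactly 6n zeros in the disc. We now find all of them.

*The origin.* The conjugation symmetry makes det M even in ω. A common shift of all θⱼ leaves Sᵣ unchanged, so det H = 0. The origin is therefore a zero of order at least two.

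*Positions and phases.* Put ω = ε³ϖ with |ϖ| ≤ Λ. Multiply the rows and columns by (ε⁻³,ε⁻³,ε⁻¹,ε⁻¹). Then M becomes

$$
\begin{pmatrix}
h(I+T)-\frac12\varpi^2&0&0&-2\kappa_0\varpi\\
0&\frac12\varpi^2-hT&0&0\\
0&0&-4\Omega&0\\
-2\kappa_0\varpi&0&0&-4\Omega
\end{pmatrix}+\mathcal O(\epsilon).
$$

Its determinant is

$$
(4\Omega)^{2n}\prod_{k=0}^{n-1}\left[h(1+\lambda_k)-\tfrac12\Gamma\varpi^2\right]\left[\tfrac12\varpi^2-h\lambda_k\right]+\mathcal O(\epsilon). \tag{25}
$$

By Lemma 1, the polynomial has a double root at zero and 4n − 2 simple nonzero roots, all of size O(Λ^{1/2}). Distinct roots are separated by at least a negative power of Λ.

Inequality (5) is essential for this separation. At leading order a position frequency meets a phase frequency whenever k(k+1) = Γl(l+1), and such a collision could cause an instability. By Eq. (5), the remaining gap is always much larger than the error 𝒪(ε).

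Rouché's theorem now places exactly one zero in a disc of radius 𝒪(ε) around each nonzero root. If the root is real, this zero is real, because nonreal zeros come in conjugate pairs. With ν = εϖ/2 we obtain the first two lines of Eq. (8).

*Spins.* Put ω = ε²ϖ with ϖ bounded. Multiply the rows and columns by (ε⁻²,ε⁻²,ε⁻¹,ε⁻¹). Then M becomes m(ϖ) ⊗ I + 𝒪(ε), where

$$
m=\begin{pmatrix}
-\frac12\varpi^2&0&0&-2\kappa_0\varpi\\
0&\frac12\varpi^2&0&0\\
0&0&-4\Omega&-2\varpi\\
-2\kappa_0\varpi&0&-2\varpi&-4\Omega
\end{pmatrix},\qquad \det m=\varpi^4\left(\varpi^2-4\Omega^2\Gamma\right). \tag{26}
$$

The roots ϖₛ = ±2|Ω|√Γ are simple, so ‖m⁻¹‖ ≤ C/|ϖ − ϖₛ| near them. On a circle of radius εΛ^{C′} around ϖₛ, with C′ large, the error term can be switched on without making the matrix singular. Each such circle therefore encloses exactly n zeros. With ν = ϖ/2 this is the last line of Eq. (8).

If Γ > 0, these zeros are real. To see this, note that det m has opposite signs at the two real points of the circle. The numbers of negative eigenvalues of m ⊗ I at these points therefore differ by at least n. The error term does not change these numbers, since it can be switched on without a singularity. So at least n eigenvalues of the real symmetric matrix pass through zero between the two points. The order of a zero of the determinant is at least the dimension of the kernel, and this gives n real zeros.

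We have found 2 + (4n − 2) + 2n = 6n zeros, so there are no others. If h > 0 and Γ > 0, all of them are real, and by Sec. IV A the whole spectrum is real. If Γ < 0, the spin frequencies are nonreal. If Γ > 0 and h < 0, the position frequencies are nonreal. This proves Theorem 2. ∎

## V. Conclusion

An SO defect with Zeeman splitting binds any prescribed number of solitons into a nearly scalar complex, provided the number of atoms is large. The complex is linearly stable exactly when the induced potential is a well (h > 0) and the effective mass Γ = 1 − 2κ₀²/Ω of a hump is positive. For Γ < 0 the spins are unstable, with growth rate tending to [Ω(2κ₀² − Ω)]^{1/2}. This agrees qualitatively with the numerical observation of Ref. [4] that weaker defects favor stability of the single hump.

The results have three limits. First, the required size of η depends on κ, Ω and n and has not been estimated, so the stability boundaries at the moderate chemical potentials of Ref. [4] may differ from Eq. (9). Second, the borderline case Γ = 0 is not decided. Third, the stability is linear: Eq. (17) shows that for n ≥ 2 the stable complexes are saddle points of the action, and their nonlinear stability remains open.

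## Appendix A: On the equilibrium of the chain

The function V is strictly convex and grows at infinity. It has a unique critical point, which depends analytically on g > 0. The matrix T is tridiagonal with nonzero off-diagonal entries. Its eigenvalues are therefore simple and also analytic in g. It is nonnegative and annihilates constant vectors, so λ₀ = 0.

With ρ₀ = ρₙ = 0, the critical point satisfies ξⱼ = ρⱼ₋₁ − ρⱼ. Hence

$$
2\rho_j-\rho_{j-1}-\rho_{j+1}=d_j=\ln g-\ln\rho_j .
$$

Putting ρⱼ = Dγⱼ gives dⱼ = D − ln γⱼ and

$$
2\gamma_j-\gamma_{j-1}-\gamma_{j+1}=1-D^{-1}\ln\gamma_j .
$$

At 1/D = 0 the solution is γⱼ = j(n − j)/2. By the implicit function theorem it continues analytically in 1/D. This gives the stated forms of ξ⁰ⱼ and dⱼ.

At 1/D = 0 the matrix T/D acts as

$$
v_j\mapsto\gamma_j(v_j-v_{j+1})+\gamma_{j-1}(v_j-v_{j-1}).
$$

It maps jᵏ to ½k(k+1)jᵏ plus a polynomial of lower degree. Its eigenvalues are therefore k(k+1)/2, for k = 0,…,n − 1. They are distinct, so each λₖ/D is analytic in 1/D at zero. This proves Eq. (4).

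To prove Eq. (5), let Δ(g) = 1 + λₖ − Γλₗ. Since Σρⱼ ≤ V(ξ⁰) ≤ V(0) = (n − 1)g, we have T → 0 and Δ → 1 as g → 0. Being analytic on (0,∞), the function Δ cannot vanish on any interval. So Δ/D is analytic in 1/D at zero and is not identically zero. Its first nonzero Taylor coefficient gives Eq. (5). ∎

## Appendix B: On the linearized operators

We use the following standard facts [16]. The kernels of ℓ₊ and ℓ₋ are spanned by q′ and q, respectively, and zero is an isolated eigenvalue of each. Moreover, there are c, C > 0 such that for all k ∈ H¹

$$
\begin{aligned}
\langle k,\ell_+k\rangle&\ge c\|k\|^2-C|\langle q,k\rangle|^2-C|\langle yq,k\rangle|^2,\\
\langle k,\ell_-k\rangle&\ge c\|k\|^2-C|\langle\phi,k\rangle|^2,\qquad\text{for }\phi=q\text{ and for }\phi=(yq)'.
\end{aligned} \tag{B1}
$$

For large η we have dⱼ > 5Λ. Choose smooth functions χⱼ with Σχⱼ² = 1, with χⱼ = 1 for |y − ξⱼ| ≤ Λ, and with |χⱼ′| + |χⱼ″| ≤ C/Λ.

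Let ℒⱼ be the Hessian of the action with W = 0 at the single hump qⱼ**z**ⱼ. It acts as a shifted ℓ₊ along **z**ⱼ, and as a shifted ℓ₋ in the three real directions orthogonal to **z**ⱼ. Its kernel is spanned by the four derivatives of qⱼ**z**ⱼ with respect to its parameters. On the support of χⱼ, both S″(**U**) and ℒ differ from ℒⱼ by a uniformly small potential.

*Proof of Lemma 2.* Let **v** ∈ Y^⊥ ∩ H². The projection of χⱼ**v** onto ker ℒⱼ is o(1)‖**v**‖. Hence

$$
\|\chi_j\mathbf v\|_{H^2}\le C\|\mathcal L_j\chi_j\mathbf v\|+o(1)\|\mathbf v\|\le C\|S''(\mathbf U)\mathbf v\|+o(1)\|\mathbf v\|_{H^2}.
$$

The operator S″(**U**) is o(1) on Y, so ‖(1 − Π)S″(**U**)**v**‖ = o(1)‖**v**‖. Summing over j gives ‖**v**‖_{H²} ≤ C‖ΠS″(**U**)**v**‖. The operator ΠS″(**U**)Π is self-adjoint on Y^⊥, because Y is a finite-dimensional subspace of H². The estimate therefore implies the lemma. ∎

*Positivity used in Sec. IV A.* For ‖Z‖ = 1, integration by parts gives

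$$
\langle Z,\mathcal LZ\rangle=\sum_j\langle\chi_jZ,\mathcal L\chi_jZ\rangle-\sum_j\|\chi_j'Z\|^2=\sum_j\langle\chi_jZ,\mathcal L_j\chi_jZ\rangle+o(1).
$$

Split χⱼ**a** and χⱼ**b** into their components along **e**ⱼ and **e**ⱼ⊥. Apply the first inequality in (B1) to the **e**ⱼ component of χⱼ**a**. Apply the second, with ϕ = (yq)′, to the **e**ⱼ component of χⱼ**b**, and with ϕ = q to the two remaining components. By Eqs. (19) and (20), all the negative terms are o(1). Thus ⟨Z,ℒZ⟩ ≥ c − o(1) > 0. ∎
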